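\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Boundedness of complements with prescribed log canonical places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
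We determine, in every dimension, when a complement of bounded index can be chosen without creating new log canonical places. On a variety of Fano type, an $\mathbb{R}$-complement whose non-zero log discrepancies are bounded away from zero can be replaced by a bounded $n$-complement with exactly the same lc places. For varieties of Calabi-Yau type we give a necessary and sufficient condition on the base of the anti-log canonical fibration, and we verify it when the fibers are rationally connected. We also prove a log canonical version of the McKernan-Shokurov conjecture, and a local form of effective adjunction in every relative dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$ throughout.

Shokurov's theory of complements \cite{Sho92,Sho20} replaces a log Calabi-Yau structure with arbitrary real coefficients by one of bounded index. Birkar carried this out for varieties of Fano type \cite{Bir19}, and Chen, Han and Xue did so for threefolds of Calabi-Yau type \cite{CHX24}. These theorems bound the index, but they lose control of the singularities. The $n$-complement may have lc places that the given $\Rr$-complement does not have, and so a larger dual complex.

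We ask when this loss can be avoided. There is an evident obstruction, since the log discrepancies of an $n$-complement lie in $\frac1n\Zz$. We say that an lc pair has \emph{gap $\epsilon$} if each of its log discrepancies is either $0$ or at least $\epsilon$. Our first theorem shows that for varieties of Fano type there is no other obstruction.

\begin{thm}\label{thm:main}
For all positive integers $d$ and $p$ there is a positive integer $n$ with the following property.

Let $X$ be a variety of dimension $d$ of Fano type over $Z$, let $z\in Z$ be a closed point, and let $B\ge0$ be a $\Qq$-divisor such that $pB$ is integral. Let $(X/Z\ni z,C)$ be an $\Rr$-complement of $(X/Z\ni z,B)$ with gap $\frac1p$. Then there is an $n$-complement $(X/Z\ni z,B^+)$ with $B^+\ge B$ such that $(X,B^+)$ and $(X,C)$ have the same lc places over a neighborhood of $z$.
\end{thm}

When $(X,C)$ is klt, this is Shokurov's conjecture on bounded klt complements. That case follows from the boundedness of Fano varieties \cite{Bir21} if $Z$ is a point. It was proved over curves by Birkar \cite{Bir23b}, over surfaces by B.~Chen \cite{Che25}, and in general by OpenAI \cite{OAI26a,OAI26b}. We use the klt case as an input. The new case is the non-klt one, in which the pairs are unbounded even over a point, as the Hirzebruch surfaces with their negative sections show. We prove the theorem for generalized pairs as well; see Theorem \ref{thm:nef}.

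We call a complement $B^+\ge B$ of an lc pair $(X,B)$ \emph{exact} if it has the same lc places as $(X,B)$. For varieties of Calabi-Yau type, a gap on $X$ does not give a bounded exact complement (Example \ref{ex:halphen}). The next theorem identifies what is needed.

\begin{thm}\label{thm:cy}
For all positive integers $d$ and $p$ there is a positive integer $n$ with the following property.

Let $(X,B)$ be an lc pair of dimension $d$ such that $pB$ is integral, $X$ is of Calabi-Yau type over $Z$, and $-(K_X+B)$ is semi-ample over $Z$. Let $f:X\to V$ be the contraction over $Z$ defined by $-(K_X+B)$, and let $(V,B_V+\bN)$ be the generalized pair given by the canonical bundle formula. Assume that
\begin{enumerate}
\item $(X,B)$ has gap $\frac1p$ and the general fiber of $f$ is rationally connected, or
\item $(V,B_V+\bN)$ has gap $\frac1p$.
\end{enumerate}
Then $(X,B)$ has an exact $n$-complement over every closed point $z\in Z$.

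Conversely, without assuming (1) or (2), if $(X,B)$ has an exact $p$-complement over $z$, then $(V,B_V+\bN)$ has gap $\frac1n$ over a neighborhood of $z$.
\end{thm}

Case (1) rests on the following result. Birkar \cite{Bir23b} proved the McKernan-Shokurov conjecture, which bounds the singularities of the base of an $\epsilon$-lc fibration of Fano type. For boundaries with bounded denominators, we allow arbitrary lc centers, horizontal or vertical, and rationally connected fibers.

\begin{thm}\label{thm:base}
For all positive integers $d$ and $p$ there is a positive integer $q$ with the following property.

Let $(X,B)$ be an lc pair of dimension $d$ with gap $\frac1p$ such that $pB$ is integral. Let $f:X\to V$ be a contraction with rationally connected general fiber such that $K_X+B\sim_{\Qq,V}0$. Then the induced generalized pair $(V,B_V+\bN)$ has gap $\frac1q$.
\end{thm}

One of the difficulties met in \cite{CHX24} is that effective adjunction \cite[Conjecture 7.13.3]{PS09} is not known in general. Its usual purpose is to replace the moduli part by a divisor with bounded denominators without spoiling the singularities. We show that this can be done in every relative dimension over the bases that occur in the theory of complements.

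\begin{thm}\label{thm:adj}
For every positive integer $d$ and every hyperstandard set $\Phi$ there is a positive integer $n$ with the following property.

Let $(X,B)$ be an lc pair of dimension $d$ with $B\in\Phi$, and let $f:X\to V$ be a contraction over $Z$ with $K_X+B\sim_{\Qq,V}0$. Assume that $V$ is of Fano type over $Z$ and that $-(K_X+B)$ is nef over $Z$. Then, over a neighborhood of any closed point $z\in Z$, there is a $\Qq$-divisor $H\ge0$ on $V$ such that
\begin{enumerate}
\item $nH$ is integral and $n(K_X+B)\sim nf^*(K_V+B_V+H)$, and
\item $a(P,V,B_V+H)=a(P,V,B_V+\bN)$ for every prime divisor $P$ over $V$ for which one of the two numbers is less than $\frac1n$.
\end{enumerate}
In particular $(V,B_V+H)$ is lc, and it is klt if $(X,B)$ is klt.
\end{thm}

No gap is assumed here. Taking $Z=V$, the theorem applies locally on the base of every klt log Calabi-Yau fibration. It does not prove effective adjunction itself, because it does not show that a bounded multiple of $\bN$ is base point free.

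The boundedness results that we use are stated in Section \ref{sec:known}. Two of them come from recent preprints: the klt complement theorem \cite{OAI26a,OAI26b}, and the bounds on indices and moduli denominators \cite{OAI26c,HLS26}.

\medskip
\noindent\textbf{Sketch of proofs.}
For Theorem \ref{thm:base} we show that each log discrepancy on the base of a Fano type fibration is computed by a divisor of bounded multiplicity. For this we combine bounded lc complements with a tower of Mori fiber spaces, following a method of \cite{BDCS24,Bir23b}. Closely related comparisons of discriminants appear in \cite{OAI26b}.

This reduces Theorem \ref{thm:main} to the case of an lc pair $(V,B)$ for which $L=-(K_V+B)$ is ample over $Z$. The lc centers of $(V,B)$ need not be normal or of Fano type, so we do not try to construct exact complements on them and glue. Instead, on each lc center $T$, and on $V$ itself, we find a non-zero section of a bounded multiple of $L$ that vanishes on all smaller centers. Such a section extends to $V$ with no gluing. If there are no smaller centers, we choose it to define a klt complement on $T$.

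These sections and one bounded lc complement span a linear system, and we claim that its general member is exact. Otherwise, take $T$ minimal among the centers that contain a new lc center. On $T$ the old and the new lc centers are disjoint. Moving the complement slightly towards the section attached to $T$ keeps the non-klt locus disconnected and makes the pair non-lc. This contradicts the connectedness theorem of Birkar and Filipazzi-Svaldi.

To close the induction, we use the theorem for pairs to replace the nef part of a generalized pair by a boundary. This step also yields Theorem \ref{thm:adj}.

\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec2} contains definitions and quoted results. Theorem \ref{thm:base} is proved in Section \ref{sec3}. Section \ref{sec4} constructs and lifts sections on lc centers. Theorem \ref{thm:main} is proved in Section \ref{sec5}, and Theorems \ref{thm:cy} and \ref{thm:adj} in Section \ref{sec6}.

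\section{Preliminaries}\label{sec2}

\subsection{Generalized pairs and gaps}

Varieties are quasi-projective. A \emph{contraction} is a projective morphism $f:X\to Z$ of normal varieties with $f_*\Oo_X=\Oo_Z$. We say that $X$ is \emph{of Fano type} (respectively \emph{of Calabi-Yau type}) over $Z$ if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample (respectively $\Rr$-linearly trivial) over $Z$. In both cases $\Theta$ can be chosen rational. For a positive integer $p$ we put
$$\Phi_p:=\left\{1-\tfrac rl\ \middle|\ r\in\tfrac1p\Zz\cap[0,1],\ l\in\Zz_{>0}\right\}.$$
Every hyperstandard set is contained in some $\Phi_p$.

A \emph{g-pair} $(X/Z,B+\bM)$ is a generalized pair in the sense of \cite{BZ16}. Thus $B\ge0$, the b-divisor $\bM$ descends to a divisor that is nef over $Z$ on some model, and $K_X+B+\bM_X$ is $\Rr$-Cartier. All coefficients are rational, except those of $\Rr$-complements. We write $a(E,X,B+\bM)$ for the log discrepancy of a prime divisor $E$ over $X$, where divisors on $X$ are included. We drop the word ``generalized'' from the terms lc, klt and dlt. An \emph{lc place} of an lc g-pair is a divisor with log discrepancy $0$, and its center is an \emph{lc center}. The variety $X$ is not counted as an lc center.

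\begin{defn}
An lc g-pair $(X,B+\bM)$ has \emph{gap $\epsilon$} if $a(E,X,B+\bM)\in\{0\}\cup[\epsilon,\infty)$ for every $E$. It has \emph{level $p$} if it has gap $\frac1p$, the divisor $pB$ is integral, and $p\bM$ is b-Cartier.
\end{defn}

Level $p$ implies level $kp$ for all positive integers $k$. An lc g-pair with $p\bM$ b-Cartier and $p(K_X+B+\bM_X)$ Cartier has level $p$.

We use the following standard facts; see \cite{BCHM10}, \cite[Section 4]{BZ16} and \cite[2.10--2.13]{Bir19}. If $X$ is of Fano type over $Z$, then so is the target of any contraction or birational contraction from $X$ over $Z$. If moreover $X$ is $\Qq$-factorial, then an MMP over $Z$ can be run to its end for every divisor. If $(X,B+\bM)$ is klt and $-(K_X+B+\bM_X)$ is ample over $Z$, then $X$ is of Fano type over $Z$.

Every lc g-pair has a crepant $\Qq$-factorial \emph{dlt model} $(Y,B_Y+\bM)$, which extracts only lc places and can be chosen to extract a given one. Near the generic point of each of its lc centers, $(Y,B_Y)$ is log smooth and $\bM$ descends to $Y$. Hence its lc places are those of $(Y,\lf B_Y\rf)$. If $X$ is of Fano type over $Z$ and $-(K_X+B+\bM_X)$ is nef over $Z$, then $Y$ is of Fano type over $Z$.

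\begin{lem}\label{lem:dlt}
Let $(Y,B+\bM)$ be a $\Qq$-factorial dlt g-pair of level $p$.
\begin{enumerate}
\item The variety $Y$ is $\frac1p$-lc.
\item If $\bM=0$, $S$ is a component of $\lf B\rf$, and $K_S+B_S=(K_Y+B)|_S$, then $(S,B_S)$ has level $p\cdot p!$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $E$ is an lc place, then $Y$ is smooth at the generic point of its center, so $a(E,Y,0)\ge1$. Otherwise $a(E,Y,0)\ge a(E,Y,B+\bM)\ge\frac1p$.

(2) On a log resolution $W$ of $(Y,B)$, the transform $S_W$ carries a crepant sub-boundary $\sum(1-a_i)P_i$ with snc support. Each $a_i$ is a log discrepancy of $(Y,B)$. For any prime divisor $F$ over $S$,
$$a(F,S,B_S)=a\Big(F,S_W,\sum P_i\Big)+\sum a_i\ord_FP_i,$$
and the first term on the right is a non-negative integer. So $(S,B_S)$ has gap $\frac1p$. By the formula for the different, $B_S\in\Phi_p$. If a coefficient $1-\frac rl$ is not $1$, then the gap gives $l\le p$.
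\end{proof}

\subsection{Complements}

\begin{defn}
An \emph{$\Rr$-complement} of $(X/Z\ni z,B)$ is a pair $(X/Z\ni z,C)$ with $C\ge B$ such that $(X,C)$ is lc and $K_X+C\sim_\Rr0$ over a neighborhood of $z$.

An \emph{$n$-complement} of $(X/Z\ni z,B+\bM)$ is a g-pair $(X,B+G+\bM)$ with $G\ge0$ such that, over a neighborhood of $z$, it is lc, $n\bM$ is b-Cartier, and $n(K_X+B+G+\bM_X)\sim0$. It is \emph{exact} if it has the same lc places as $(X,B+\bM)$ over a neighborhood of $z$.
\end{defn}

Thus all our $n$-complements are monotonic in the terminology of \cite{CHX24}, and an $n$-complement is a $kn$-complement for every $k$.

\begin{lem}\label{lem:general}
Let $(X,B+G_0+\bM)$ be lc, where $G_0\ge0$ is $\Qq$-Cartier. Let $n\ge2$ be such that $nG_0$ is integral, and let $\mathcal D$ be a finite-dimensional linear system containing $nG_0$. If $nG\in\mathcal D$ is general, then $(X,B+G+\bM)$ is lc, and each of its lc places $E$ satisfies
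$$\ord_ED\ge n\,a(E,X,B+\bM)\quad\text{for all }D\in\mathcal D.$$
\end{lem}

\begin{proof}
Take a log resolution $W$ of $(X,B+G_0)$ and of $\mathcal D$ to which $\bM$ descends. Let $B_W$ be the crepant sub-boundary of $(X,B+\bM)$. The pullback of $\mathcal D$ is the sum of a fixed $\Qq$-divisor $F$ and a free linear system. Since $nG_0\in\mathcal D$, the coefficients of $B_W+\frac1nF$ are at most $1$. By Bertini's theorem, adding $\frac1n$ times a general member of the free system keeps this sub-pair sub-lc and creates no lc place. So an lc place $E$ satisfies $n\,a(E,X,B+\bM)=\ord_EF\le\ord_ED$.
\end{proof}

\begin{lem}\label{lem:mmp}
Let $Y$ be of Fano type over $Z$. Let $(Y,C+\bM)$ be a $\Qq$-factorial dlt g-pair with gap $\frac1p$ such that $K_Y+C+\bM_Y\sim_{\Rr,Z}0$, where $C$ may have real coefficients. Let $\lf C\rf\le\Delta\le C$ with $p\Delta$ integral. Then an MMP on $-(K_Y+\Delta)$ over $Z$ ends with a pair $(Y',\Delta')$ of level $p$ such that $-(K_{Y'}+\Delta')$ is nef over $Z$.

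Moreover, the crepant transform of an exact $n$-complement of $(Y'/Z\ni z,\Delta')$ is an $n$-complement of $(Y/Z\ni z,\Delta)$ with the same lc places as $(Y,C+\bM)$ near $z$.
\end{lem}

\begin{proof}
The divisor $-(K_Y+\Delta)\sim_{\Rr,Z}C-\Delta+\bM_Y$ is pseudo-effective over $Z$, so the MMP ends with a nef model. The MMP is crepant for $(Y,C+\bM)$. Hence, for every $E$,
$$a(E,Y,C+\bM)\le a(E,Y',\Delta')\le a(E,Y,\Delta)\le a(E,Y,\lf C\rf).$$
If the first number vanishes, so does the last. Therefore $(Y',\Delta')$ has level $p$ and has the same lc places as $(Y,C+\bM)$. The middle inequality shows that the crepant transform of a complement of $(Y',\Delta')$ is at least $\Delta$.
\end{proof}

\subsection{Known results}\label{sec:known}

In this subsection $d$ and $p$ are positive integers, all varieties have dimension at most $d$, and all constants depend only on $d$ and $p$.

\begin{thm}[{\cite[Theorems 1.7, 1.8 and 1.10]{Bir19}, \cite[Theorem 1.2]{FM20}}]\label{thm:lc}
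There is a positive integer $N$, divisible by $p$, with the following property. Let $(X/Z,B+\bM)$ be lc with $B\in\Phi_p$ and $p\bM$ b-Cartier. If $X$ is of Fano type over $Z$ and $-(K_X+B+\bM_X)$ is nef over $Z$, then there is an $N$-complement over every closed point of $Z$.
\end{thm}

\begin{thm}[\cite{OAI26a,OAI26b}]\label{thm:klt}
There is a positive integer $N$ with the following property. Let $(X,B)$ be $\frac1p$-lc with $pB$ integral. If $X$ is of Fano type over $Z$ and $-(K_X+B)$ is nef over $Z$, then there is a klt $N$-complement over every closed point of $Z$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Bir23b}}]\label{thm:mult}
Let $h:Y\to V$ be a contraction such that $Y$ is $\frac1p$-lc and $-K_Y$ is ample over $V$. Then the multiplicities of the components of the fibers of $h$ over codimension one points of $V$ are bounded.
\end{thm}

To obtain this form, apply the cited theorem to a general boundary that is $\Qq$-linearly equivalent to $-K_Y$ over $V$. It bounds the lc threshold of the fiber from below.

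\begin{thm}[{\cite[Theorem 1.1]{Bir23a}}]\label{thm:bir}
There is a positive integer $m$ with the following property. If $F$ is a projective $\frac1p$-lc variety and $A$ is a nef and big integral divisor with $A-K_F$ pseudo-effective, then $|mA|$ defines a birational map.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{FS23}; see also \cite{Bir24}}]\label{thm:conn}
Let $X\to Z$ be a contraction and $(X/Z,B+\bM)$ a g-pair, not assumed lc, such that $-(K_X+B+\bM_X)$ is nef over $Z$. If the intersection of $\Nklt(X,B+\bM)$ with the fiber over $z$ is disconnected, then $(X,B+\bM)$ is lc near that fiber.
\end{thm}

\begin{thm}[{\cite[Corollary 1.5 and Theorem 1.6]{HLS26}; see also \cite{OAI26c}}]\label{thm:index}
There are positive integers $I$ and $q$, with $p\mid I\mid q$, such that the following hold.
\begin{enumerate}
\item If $(F,B_F)$ is a projective lc pair with $B_F\in\Phi_p$ and $K_F+B_F\sim_\Qq0$, then $I(K_F+B_F)\sim0$.
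\item Let $(X,B)$ be lc and $f:X\to V$ a contraction with $K_X+B+\frac1I\Div\psi=f^*D$, where $\psi\in\Cc(X)^*$. If $\bN$ is the moduli part determined by $D=K_V+B_V+\bN_V$, then $q\bN$ is b-Cartier.
\end{enumerate}
\end{thm}

Before Section \ref{sec6} we use Theorem \ref{thm:index} only through part (1) for rationally connected klt varieties. That case is due to Birkar \cite{Bir23b}.

\section{Canonical bundle formulas}\label{sec3}

\subsection{Discriminants and lifting}

Let $(X/Z,B+\bM)$ be an lc g-pair and $f:X\to V$ a contraction over $Z$ with $K_X+B+\bM_X\sim_{\Qq,V}0$. If $m(K_X+B+\bM_X)\sim0$ on the generic fiber, then there are $\psi\in\Cc(X)^*$ and an lc g-pair $(V/Z,B_V+\bN)$ such that
\begin{equation}\label{eq:cbf}
K_X+B+\bM_X+\tfrac1m\Div\psi=f^*(K_V+B_V+\bN_V);
\end{equation}
see \cite[Theorem 1.4]{Fil20} and \cite[Theorem 2.20]{FS23}.

If $E$ is a prime divisor over $X$, then $\ord_E|_{\Cc(V)}$ is either trivial or equal to $m_E\ord_P$ for a prime divisor $P$ over $V$ and a positive integer $m_E$. In the second case we say that $E$ \emph{lies over $P$ with multiplicity $m_E$}. By the definition of the discriminant,
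\begin{equation}\label{eq:min}
a(P,V,B_V+\bN)=\min_{E\text{ over }P}\frac{a(E,X,B+\bM)}{m_E}.
\end{equation}
This formula is invariant under crepant birational maps and compatible with composition of contractions.

\begin{lem}\label{lem:pull}
In this setting, let $n$ be a multiple of $m$ with $n\bM$ b-Cartier. If $(V,B_V+G+\bN)$ is an exact $n$-complement of $(V/Z\ni z,B_V+\bN)$, then $(X,B+f^*G+\bM)$ is an exact $n$-complement of $(X/Z\ni z,B+\bM)$.
\end{lem}

\begin{proof}
The linear equivalence follows from \eqref{eq:cbf}, and horizontal log discrepancies do not change. If $E$ lies over $P$, then \eqref{eq:min} gives
$$a(E,X,B+f^*G+\bM)\ge m_E\,a(P,V,B_V+G+\bN)\ge0.$$
If the left side is zero, then $P$ is an lc place, so $\ord_PG=0$ by exactness. Hence $a(E,X,B+\bM)=0$.
\end{proof}

\subsection{Fibrations of Fano type}

The following construction is of a known kind; compare the proof of \cite[Proposition 6.3]{Bir19} and the first section of \cite{OAI26b}.

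\begin{lem}\label{lem:model}
In the setting above, assume that $X$ is of Fano type over $V$, that $pB$ is integral, and that $p\bM$ is b-Cartier. Let $N$ be as in Theorem \ref{thm:lc}. Let $P$ be a prime divisor on a smooth birational model $V'$ of $V$, and put $t:=a(P,V,B_V+\bN)$.

After shrinking $V'$ around the generic point of $P$, there are a contraction $h:Y\to V'$ birational to $f$ and a $\Qq$-factorial dlt g-pair $(Y,\Delta+\bM)$ such that
\begin{enumerate}
\item $Y$ is of Fano type over $V'$,
\item $\Delta=B_Y+th^*P$, where $(Y,B_Y+\bM)$ is the crepant transform of $(X,B+\bM)$,
\item every component of $h^*P$ has coefficient $1$ in $\Delta$, and
\item $N(K_Y+\Delta+\bM_Y)\sim0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample over $V$. Let $W\to X$ be a log resolution of $(X,B+\Theta)$ to which $\bM$ descends and which has a morphism $g:W\to V'$. We may assume that $g^*P$ is included in the snc divisor, and that it has a component $E_0$ attaining the minimum in \eqref{eq:min}. Let $B_W$ and $\Theta_W$ be the crepant sub-boundaries, and let $A$ be the pullback of $-(K_X+\Theta)$. Shrink $V'$ so that all vertical divisors under consideration dominate $P$. Then $\Delta_W:=B_W+tg^*P$ has coefficients at most $1$, and its coefficient at $E_0$ is $1$.

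For small rational $\eta>0$, put $\Delta^\eta:=(1-\eta)\Delta_W+\eta\Theta_W$. Its coefficients are less than $1$. They are non-negative at $E_0$ and at the horizontal divisors that are not exceptional over $X$. We can therefore choose a $\Qq$-divisor $R\ge0$ such that $\Delta^\eta+R$ has coefficients in $[0,1)$, and such that $\Supp R$ consists exactly of the horizontal exceptional divisors and the components of $g^*P$ other than $E_0$. We have
$$K_W+\Delta^\eta+R+\big((1-\eta)\bM_W+\eta A\big)\sim_{\Qq,V'}R.$$
The divisor in parentheses is nef and big over $V'$. So the left side is equivalent to the log canonical divisor of a klt pair whose boundary is big over $V'$. By \cite{BCHM10}, an MMP on $R$ over $V'$ ends with a model $Y_0$ on which the transform $R_0$ of $R$ is semi-ample over $V'$. Only components of $R$ are contracted.

On the generic fiber $R$ has Iitaka dimension zero, so $R_0$ is vertical. Since $R_0$ is nef over $V'$ and does not contain $E_0$, it is zero. Thus $Y_0$ is of Fano type over $V'$. The transform of $\Delta_W$ on $Y_0$ is the sum of $E_0$ and the transform of the horizontal part of $B$. A dlt model $(Y,\Delta+\bM)$ of the resulting lc g-pair satisfies (1)--(3), and $p\Delta$ is integral.

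By Theorem \ref{thm:lc}, there is an $N$-complement $(Y,\Delta+G+\bM)$ over a closed point of $P$. The divisor $G$ is vertical because $G\sim_{\Qq,V'}0$, and it contains no component of $h^*P$ by (3). After shrinking $V'$ we have $G=0$, which gives (4).
\end{proof}

\begin{prop}\label{prop:ft}
For all $d$ and $p$ there is a positive integer $q$ with the following property. Let $(X/Z,B+\bM)$ have level $p$ and dimension at most $d$. Let $f:X\to V$ be a contraction over $Z$ such that $X$ is of Fano type over $V$ and $K_X+B+\bM_X\sim_{\Qq,V}0$. Then
\begin{enumerate}
\item for every $P$ over $V$, the minimum in \eqref{eq:min} is attained by some $E$ with $m_E\le q$, and
\item formula \eqref{eq:cbf} holds with $m\mid q$ and with $(V,B_V+\bN)$ of level $q$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r:=\dim X-\dim V$, for all $p$ simultaneously. If $r=0$, we push the g-pair forward. Let $r>0$. Fix $P$, and take $t$ and $h:(Y,\Delta+\bM)\to V'$ from Lemma \ref{lem:model}. For $E$ over $P$ we have
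\begin{equation}\label{eq:shift}
a(E,Y,\Delta+\bM)=a(E,X,B+\bM)-tm_E\in\tfrac1N\Zz_{\ge0}.
\end{equation}
So for (1) we need an lc place of $(Y,\Delta+\bM)$ over $P$ with bounded multiplicity.

This g-pair has level $N$, so $Y$ is $\frac1N$-lc by Lemma \ref{lem:dlt}. An MMP on $K_Y$ over $V'$ ends with a Mori fiber space $Y'\to W$. The variety $Y'$ is $\frac1N$-lc, and the crepant g-pair $(Y',\Delta'+\bM)$ has level $N$.

Suppose that $\dim W=\dim V'$. Then $W=V'$ near the generic point of $P$. Every component of the fiber of $Y'$ over $P$ is an lc place by Lemma \ref{lem:model}(3), and it has bounded multiplicity by Theorem \ref{thm:mult}.

Otherwise, $Y'\to W$ and $W\to V'$ are both of Fano type and have relative dimension less than $r$. By (2) for $Y'\to W$, the induced g-pair on $W$ has bounded level. By (1) for $W\to V'$, it has an lc place $Q$ over $P$ with bounded multiplicity. By (1) for $Y'\to W$, there is an lc place of $(Y',\Delta'+\bM)$ over $Q$ with bounded multiplicity. Multiplicities multiply, so (1) holds with some bound $q_0$.

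We turn to (2). By Theorem \ref{thm:lc} applied over $V$, we may take $m=N$ in \eqref{eq:cbf}. By (1), $(V,B_V+\bN)$ has gap $\frac1{pq_0}$. Near the generic point of $P$,
$$K_Y+\Delta+\bM_Y+\tfrac1N\Div\psi=h^*(K_{V'}+P+\bN_{V'}).$$
By Lemma \ref{lem:model}(4), $N$ times the left side is the divisor of a rational function. This divisor is vertical, so the function comes from $V'$. Hence $N\bN_{V'}$ has integral coefficient at $P$. Since $P$ is arbitrary and $\bN$ descends to a smooth model, $N\bN$ is b-Cartier.

Finally, let $P$ be a divisor on $V$ with $t>0$, and let $D$ be a prime divisor on $X$ over $P$. By \eqref{eq:shift}, $tm_D\in\frac1N\Zz$ and $m_D\le\frac1t\le pq_0$. So the coefficient $1-t$ of $B_V$ has bounded denominator.
\end{proof}

\subsection{Rationally connected fibers}

Theorem \ref{thm:base} is contained in the following statement.

\begin{thm}\label{thm:rc}
Proposition \ref{prop:ft}(2) remains true, with a larger $q$, if the Fano type hypothesis is replaced by the hypothesis that the general fiber of $f$ is rationally connected.
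\end{thm}

\begin{proof}
We use induction on the relative dimension, for all $p$. We may assume that the relative dimension is positive and that $(X,B+\bM)$ is $\Qq$-factorial dlt. Let $F$ be a general fiber.

Suppose that $K_F$ is pseudo-effective. The three pseudo-effective classes $K_F$, $B|_F$ and $\bM_X|_F$ have sum zero, so each is numerically trivial. By the negativity lemma, the restriction of $\bM$ to a resolution of $F$ is the pullback of $\bM_X|_F$ minus an effective divisor. Since it is nef, this effective divisor is zero. Thus $a(E,X,B+\bM)=a(E,X,0)$ for every horizontal $E$.

Now $F$ is klt and rationally connected, and $K_F\sim_\Qq0$. So $F$ is not canonical, and there is a horizontal $E$ with $0<a(E,X,0)<1$. This number has bounded denominator by Theorem \ref{thm:index}(1). After extracting $E$ by \cite{BCHM10}, we still have a g-pair of bounded level on a $\Qq$-factorial klt variety, and now $B|_F\ne0$.

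We may therefore assume that $K_X$ is not pseudo-effective over $V$. An MMP on $K_X$ over $V$ is crepant for the g-pair and ends with a Mori fiber space $X'\to W$. By Proposition \ref{prop:ft}, formula \eqref{eq:cbf} holds for $X'\to W$ with bounded $m$ and with a g-pair of bounded level on $W$. The general fiber of $W\to V$ is rationally connected and has smaller dimension than $F$. We apply the induction hypothesis to $W\to V$ and compose the two formulas.
\end{proof}

\section{Sections on log canonical centers}\label{sec4}

\subsection{Sections vanishing on the non-klt locus}

The next lemma does not assume that $T$ is of Fano type.

\begin{lem}\label{lem:nonv}
For all $d$ and $q$ there is a positive multiple $n$ of $q$ with the following property. Let $T\to Z$ be a contraction with $Z$ affine and $\dim T\le d$. Let $(T/Z,B+\bN)$ have level $q$, and assume that $L:=-(K_T+B+\bN_T)$ is ample over $Z$. Then there is $D\in|nL|$ such that $\ord_PD>0$ for every lc place $P$.
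\end{lem}

\begin{proof}
Let $(Y,B_Y+\bN)$ be a dlt model and let $L_Y$ be the pullback of $L$, so that $qL_Y$ is integral. Every lc center lies in $\lf B_Y\rf$, and $Y$ is $\Qq$-factorial. So it is enough to show that $|nL_Y-\lf B_Y\rf|\neq\emptyset$. Since $Z$ is affine, this can be checked on a general fiber of $Y\to Z$. We may thus assume that $Z$ is a point and $\dim Y>0$.

By Lemma \ref{lem:dlt}, $Y$ is $\frac1q$-lc. The divisor $qL_Y$ is nef and big, and
$$qL_Y-K_Y=(q+1)L_Y+B_Y+\bN_Y$$
is pseudo-effective. By Theorem \ref{thm:bir}, $|mqL_Y|$ is birational for a bounded $m$. Put $n:=(2d+1)mq$. By \cite[Lemma 2.3.4]{HMX13}, $nL_Y$ is potentially birational. This property is kept when we add the big divisor $L_Y+\{B_Y\}+\bN_Y$. By the same lemma, the integral divisor
$$K_Y+nL_Y+(L_Y+\{B_Y\}+\bN_Y)=nL_Y-\lf B_Y\rf$$
defines a birational map. In particular it has a non-zero section.
\end{proof}

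\subsection{Adjunction and lifting}

\begin{prop}\label{prop:center}
For all $d$ and $p$ there is a positive integer $q$ with the following property.

Let $V$ be of Fano type over an affine variety $Z$, with $\dim V\le d$. Let $(V,B)$ be a pair of level $p$ such that $L:=-(K_V+B)$ is ample over $Z$. Fix $G_0\ge0$ and a positive multiple $N$ of $p$ such that $(V,B+G_0)$ is lc and $NG_0\sim NL$.

Then, for every lc center $T$ of $(V,B)$, there are a finite surjective morphism $\nu:\hat T\to T$ from a normal variety and a g-pair $(\hat T,B_T+\bN)$ of level $q$, with $\bN$ nef over $Z$, satisfying the following.
\begin{enumerate}
\item $Nq\,\nu^*G_0\sim NqL_T$, where $L_T:=-(K_{\hat T}+B_T+\bN_{\hat T})$.
\item Let $G\ge0$ be $\Qq$-Cartier with $(V,B+G)$ lc. Then $(\hat T,B_T+\nu^*G+\bN)$ is lc. Its lc centers map onto lc centers of $(V,B+G)$ properly contained in $T$. Conversely, every irreducible component of the inverse image of such an lc center of $(V,B+G)$ is one of its lc centers.
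\item Let $n$ be a positive multiple of $Nq$, and let $D\in|n\nu^*G_0|$ satisfy $\ord_PD>0$ for every lc place $P$ of $(\hat T,B_T+\bN)$. Then $D=\nu^*\tilde D$ for some $\tilde D\in|nG_0|$ whose support does not contain $T$.
\end{enumerate}
\end{prop}

The pullbacks in (1) and (2) are defined, because a divisor $G$ as in (2) cannot contain the lc center $T$.

\begin{proof}
\textit{Step 1. We choose an lc place with center $T$ by tie-breaking.}

Choose a klt pair $(V,\Theta)$ with $-(K_V+\Theta)$ ample over $Z$. Let $\pi:W\to V$ be a log resolution of $(V,B+G_0+\Theta)$ and of the ideal $I_T$, and write $I_T\Oo_W=\Oo_W(-F)$. We may assume that $W$ contains an lc place of $(V,B)$ with center $T$, and an effective exceptional divisor that is anti-ample over $V$. Put $K_W+B_W:=\pi^*(K_V+B)$.

Add a small multiple of this exceptional divisor to the crepant pullback of $\Theta$. We obtain a divisor $\Theta_W=\sum\theta_iE_i$ with snc support such that all $\theta_i<1$, $\pi_*\Theta_W\ge0$, and $-(K_W+\Theta_W)$ is ample over $Z$. Write $F=\sum f_iE_i$. Let $c$ be the minimum of $(1-\theta_i)/f_i$ over those $E_i$ that are lc places of $(V,B)$ with center $T$. After slightly increasing one $\theta_i$, we may assume that the minimum is attained by a unique divisor $S$.

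For small rational $\eta>0$, put
$$\Gamma_W:=(1-\eta)B_W+\eta(\Theta_W+cF)=\sum\gamma_iE_i.$$
The divisor $(1-\eta)\pi^*L-\eta cF$ is nef over $Z$, since $L$ is ample over $Z$ and $\Oo_W(-F)=I_T\Oo_W$. Hence:
\begin{itemize}
\item[(a)] $-(K_W+\Gamma_W)$ is ample over $Z$, and $\pi_*\Gamma_W\ge0$;
\item[(b)] $S$ has coefficient $1$ in $\Gamma_W$;
\item[(c)] if $E_i\ne S$ and $\gamma_i\ge1$, then $\gamma_i<2$, $E_i$ is an lc place of $(V,B)$, and $\pi(E_i)\not\supseteq T$.
\end{itemize}
For the last assertion in (c), note that $f_i=0$ if $\pi(E_i)$ properly contains $T$.

\smallskip
\textit{Step 2. We construct the g-pair and prove (1) and (2).}

Let $S\to\hat T\to T$ be the Stein factorization. We claim that the general fiber of $S\to\hat T$ is rationally connected. The log discrepancy of $S$ for the klt pair $(V,(1-\eta)B+\eta\Theta)$ is less than $1$ when $\eta$ is small. By \cite{BCHM10}, there is a $\Qq$-factorial model $V_1\to V$ on which $S$ is a divisor $S_1$, and which has no exceptional divisor other than possibly $S_1$.

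Choose a general $A\sim_\Qq-(K_W+\Gamma_W)$. By (a)--(c), the transform of $\Gamma_W+A$ on $V_1$ is effective, and over the generic point of $T$ it defines a plt pair with $\Qq$-linearly trivial log canonical divisor. Adjunction gives a klt log Calabi-Yau structure on the general fiber of $S_1\to\hat T$. Its boundary contains the transform of $A|_S$, so it is big. This fiber is therefore of Fano type, and it is rationally connected by \cite{Zha06}.

Now take a dlt model of $(V,B)$ on which $S$ is a divisor $S_2$. By Lemma \ref{lem:dlt}, the pair $(S_2,B_{S_2})$ obtained by adjunction has bounded level. Apply Theorem \ref{thm:rc} to $h:S_2\to\hat T$. We get a g-pair $(\hat T,B_T+\bN)$ of bounded level $q$ with $q(K_{S_2}+B_{S_2})\sim-qh^*L_T$. We also have $N(K_{S_2}+B_{S_2}+h^*\nu^*G_0)\sim0$. Since $h$ is a contraction, (1) follows.

For (2), take a dlt model of $(V,B+G)$ containing $S$. Adjunction to $S$ gives an lc pair crepant birational to $(S_2,B_{S_2}+h^*\nu^*G)$. Its discriminant on $\hat T$ is $B_T+\nu^*G$. By \eqref{eq:min}, the g-pair in (2) is lc, and its lc centers are the images of the vertical lc centers of this pair. The remaining assertions are now \cite[Corollary 4.42]{Kol13}.

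\smallskip
\textit{Step 3. We prove (3).}

Write $D=n\nu^*G_0+\Div\varphi$ and $\pi^*G_0=\sum g_iE_i$. Note that $g_i=0$ at every lc place of $(V,B)$. Put
$$\Lambda:=\lceil n\pi^*G_0-\Gamma_W\rceil.$$
By (b), $\Lambda+S$ does not contain $S$ in its support. By (a) and the Kawamata-Viehweg vanishing theorem, $H^1(W,\Lambda)=0$. Hence the restriction map
$$H^0(W,\Lambda+S)\longrightarrow H^0\big(S,(\Lambda+S)|_S\big)$$
is surjective.

We check that $\varphi$, viewed as a rational function on $S$, lies in the target. Its poles lie in $\pi^*G_0|_S$, so it suffices to consider a component $Q$ of $E_i\cap S$ with $E_i\ne S$. If $\gamma_i<1$, then
$$\ord_Q\varphi\ge-\lf ng_i\rf\ge-\lceil ng_i-\gamma_i\rceil.$$
If $\gamma_i\ge1$, then by (c) the coefficient of $\Lambda$ at $E_i$ is $-1$, and $Q$ is an lc place of $(S_2,B_{S_2})$ that is vertical over $\hat T$. By \eqref{eq:min}, $Q$ lies over an lc place of $(\hat T,B_T+\bN)$. Since $g_i=0$, the hypothesis on $D$ gives $\ord_Q\varphi\ge1$, as required.

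So $\varphi=\tilde\varphi|_S$ for some $\tilde\varphi\in H^0(W,\Lambda+S)$. Since $nG_0$ is integral and $\pi_*(\Gamma_W-S)\ge0$, we have $\pi_*(\Lambda+S)\le nG_0$. Therefore $\tilde D:=nG_0+\Div\tilde\varphi$ is effective, and $\nu^*\tilde D=D$.
\end{proof}

\section{Boundedness of exact complements}\label{sec5}

We prove the following theorem by induction on the dimension, and then deduce Theorem \ref{thm:main} from it.

\begin{thm}\label{thm:nef}
For all $d$ and $p$ there is a positive integer $n$ with the following property. Let $(X/Z,B+\bM)$ be a g-pair of level $p$ and dimension at most $d$. Assume that $X$ is of Fano type over $Z$ and that $-(K_X+B+\bM_X)$ is nef over $Z$. Then there is an exact $n$-complement over every closed point $z\in Z$.
\end{thm}

Write $(\mathrm G)_d$ for this statement in dimension at most $d$ and for all $p$. Write $(\mathrm P)_d$ for its special case $\bM=0$. The statement $(\mathrm G)_0$ is trivial.

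\subsection{Pairs}

\begin{prop}\label{prop:pairs}
$(\mathrm G)_{d-1}$ implies $(\mathrm P)_d$.
\end{prop}

\begin{proof}
\textit{Step 1. We reduce to the ample case.}

The divisor $-(K_X+B)$ is semi-ample over $Z$. Let $X\to V$ be the contraction it defines. Then $V$ is of Fano type over $Z$. If $\dim V<d$, we conclude by Proposition \ref{prop:ft}, $(\mathrm G)_{d-1}$ and Lemma \ref{lem:pull}. Otherwise $X\to V$ is birational and crepant, and we may replace $(X,B)$ by its pushforward.

So we have a pair $(V,B)$ of level $p$ with $L=-(K_V+B)$ ample over $Z$. By Theorem \ref{thm:lc}, after replacing $Z$ by an affine neighborhood of $z$, there are a bounded $N$ and a divisor $G_0$ as in Proposition \ref{prop:center}.

Let $\mathcal T$ be the finite set consisting of $V$ and of those lc centers of $(V,B)$ that meet the fiber $V_z$. For each lc center $T\in\mathcal T$, take $\nu:\hat T\to T$ and $(\hat T,B_T+\bN)$ from Proposition \ref{prop:center}. For $T=V$, take $(V,B)$ itself, for which (1)--(3) of that proposition are trivial. Let $\hat T\to Z_T\to Z$ be the Stein factorization. Then $Z_T$ is affine and $L_T$ is ample over $Z_T$.

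\smallskip
\textit{Step 2. We construct a linear system of bounded degree.}

We find a multiple $n\ge2$ of $Nq$, depending only on $d$ and $p$, such that the following holds. For every $T\in\mathcal T$ and every point $w\in Z_T$ over $z$, there is $D_{T,w}\in|nL_T|$ such that
\begin{itemize}
\item[(i)] $\ord_PD_{T,w}>0$ for every lc place $P$ of $(\hat T,B_T+\bN)$, and
\item[(ii)] if $(\hat T,B_T+\bN)$ is klt over a neighborhood of $w$, then so is $(\hat T,B_T+\frac1nD_{T,w}+\bN)$.
\end{itemize}

If the hypothesis of (ii) fails, we use Lemma \ref{lem:nonv}. If it holds, then $\hat T$ is of Fano type over a neighborhood of $w$. There is then a klt complement of bounded index over a neighborhood $U$ of $w$. This follows from Theorem \ref{thm:klt} if $T=V$, and from $(\mathrm G)_{d-1}$ otherwise.

Multiply the section defining this complement by a high power of a regular function on $Z_T$ that vanishes on $Z_T\setminus U$ but not at $w$. The product is a global section satisfying (ii). It also satisfies (i), because all lc centers lie over $Z_T\setminus U$. Conditions (i) and (ii) are preserved by taking multiples, so one value of $n$ works in all cases.

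By Proposition \ref{prop:center}(1) and (3), each $D_{T,w}$ lifts to a divisor $\tilde D_{T,w}\in|nG_0|$. Let $\mathcal D$ be the linear system spanned by $nG_0$ and these finitely many divisors. Let $nG\in\mathcal D$ be general. By Lemma \ref{lem:general}, $(V,B+G)$ is an $n$-complement.

For each $T$, the divisor $n\nu^*G$ is a general member of the restriction of $\mathcal D$ to $\hat T$. The restricted system contains $n\nu^*G_0$, and $(\hat T,B_T+\nu^*G_0+\bN)$ is lc. So Lemma \ref{lem:general} applies on $\hat T$ too. It shows that every lc place $P$ of $(\hat T,B_T+\nu^*G+\bN)$ satisfies
\begin{equation}\label{eq:key}
\ord_PD_{T,w}\ge n\,a(P,\hat T,B_T+\bN)\quad\text{for all }w.
\end{equation}

\smallskip
\textit{Step 3. We show that $(V,B+G)$ is exact.}

Call an lc center of $(V,B+G)$ \emph{new} if it is contained in $\Supp G$. An lc place of $(V,B+G)$ is an lc place of $(V,B)$ exactly when its center is not new. So we must show that no new center meets $V_z$.

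Suppose otherwise. Choose $T\in\mathcal T$ minimal among the members that contain a new center meeting $V_z$. Write
$$\Nklt(\hat T,B_T+\nu^*G+\bN)=\Sigma_0\cup\Sigma_1,$$
where $\Sigma_0:=\Nklt(\hat T,B_T+\bN)$ and $\Sigma_1$ is the union of the lc centers contained in $\Supp\nu^*G$. Since $T\not\subseteq\Supp G$, Proposition \ref{prop:center}(2) shows that $\Sigma_1$ meets the fiber $\hat T_w$ over some point $w\in Z_T$ lying over $z$.

First, $\Sigma_0$ meets $\hat T_w$. If it did not, then (ii) would contradict \eqref{eq:key} for an lc place whose center lies in $\Sigma_1$ and meets $\hat T_w$.

Second, $\Sigma_0\cap\Sigma_1\cap\hat T_w=\emptyset$. If not, then by Proposition \ref{prop:center}(2) there is a point of $V_z$ lying both on an lc center $T'\subsetneq T$ of $(V,B)$ and on a new center $T''$. Both are lc centers of $(V,B+G)$, so $T'\cap T''$ is a union of lc centers of $(V,B+G)$ by \cite[Corollary 4.41]{Kol13}. These are new and contained in $T'$, and one of them meets $V_z$. This contradicts the minimality of $T$.

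For small rational $\eta>0$, consider
$$\Delta:=B_T+(1-\eta)\nu^*G+\tfrac\eta nD_{T,w}.$$
Then $\Delta\ge0$ and $K_{\hat T}+\Delta+\bN_{\hat T}\sim_\Qq0$. Since $\eta$ is small, $(\hat T,\Delta+\bN)$ is klt outside $\Sigma_0\cup\Sigma_1$. By \eqref{eq:key}, every lc place $P$ of $(\hat T,B_T+\nu^*G+\bN)$ satisfies $a(P,\hat T,\Delta+\bN)\le0$. Hence
$$\Nklt(\hat T,\Delta+\bN)=\Sigma_0\cup\Sigma_1,$$
and the intersection of this set with $\hat T_w$ is disconnected. By Theorem \ref{thm:conn}, $(\hat T,\Delta+\bN)$ is lc near $\hat T_w$. But by (i) it is not lc at any point of $\Sigma_0$, and $\Sigma_0$ meets $\hat T_w$. This is a contradiction.
\end{proof}

\subsection{Generalized pairs}

The next proposition replaces a nef part by a boundary. It assumes no gap.

\begin{prop}\label{prop:replace}
Assume $(\mathrm P)_d$. For every $p$ there is a positive integer $n$ with the following property. Let $(X/Z,B+\bM)$ satisfy the hypotheses of Theorem \ref{thm:lc}, and let $z\in Z$ be a closed point. Then, over a neighborhood of $z$, there are an $n$-complement $(X,B+G+\bM)$ and a $\Qq$-divisor $H\ge0$ with $nH\sim n\bM_X$ such that, for every $E$,
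\begin{enumerate}
\item if $E$ is an lc place of $(X,B+G+\bM)$, then $a(E,X,B+H)=a(E,X,B+\bM)$, and
\item otherwise both $a(E,X,B+H)$ and $a(E,X,B+\bM)$ are at least $\frac1n$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an $N$-complement $(X,B+G+\bM)$ from Theorem \ref{thm:lc}, and shrink $Z$. A dlt model $(Y,C+\bM)$ of it has level $N$, and $Y$ is of Fano type over $Z$. Apply Lemma \ref{lem:mmp} with $\Delta=C$, then apply $(\mathrm P)_d$, and push the result forward to $X$. We obtain a bounded multiple $n$ of $N$ and an lc pair $(X,B+G+H)$ with $H\ge0$ and $n(K_X+B+G+H)\sim0$. It has the same lc places as $(X,B+G+\bM)$.

In particular $nH\sim n\bM_X$. Since $G$ is $\Qq$-Cartier, we have
\begin{align*}
a(E,X,B+H)&=a(E,X,B+G+H)+\ord_EG,\\
a(E,X,B+\bM)&=a(E,X,B+G+\bM)+\ord_EG.
\end{align*}
The two log discrepancies on the right lie in $\frac1n\Zz_{\ge0}$ and vanish for the same divisors $E$. This gives (1) and (2).
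\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
By Proposition \ref{prop:pairs}, it remains to deduce $(\mathrm G)_d$ from $(\mathrm P)_d$. Let $(X,B+\bM)$ have level $p$, and take $G$ and $H$ from Proposition \ref{prop:replace}. The pair $(X,B+H)$ has bounded level, and $-(K_X+B+H)$ is nef over $Z$. By $(\mathrm P)_d$ it has an exact complement $(X,B+H+G')$ of bounded index.

For a bounded multiple $n\ge2$ of $p$ and of the two indices, we have
$$nG\sim nG'\sim-n(K_X+B+\bM_X)$$
over a neighborhood of $z$. Let $nG''$ be a general member of the linear system spanned by $nG$ and $nG'$. By Lemma \ref{lem:general}, $(X,B+G''+\bM)$ is an $n$-complement, and each of its lc places $E$ satisfies
$$\ord_EG\ge a(E,X,B+\bM)\quad\text{and}\quad\ord_EG'\ge a(E,X,B+\bM).$$
By the first inequality, $E$ is an lc place of $(X,B+G+\bM)$. So $a(E,X,B+H)=a(E,X,B+\bM)$. By the second inequality, $E$ is then an lc place of $(X,B+H+G')$. This complement is exact, so $a(E,X,B+\bM)=a(E,X,B+H)=0$. Thus $(X,B+G''+\bM)$ is exact.
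\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Shrink $Z$ around $z$, and let $(Y,C_Y)$ be a dlt model of $(X,C)$. Then $Y$ is of Fano type over $Z$. Let $\Delta$ have coefficient $1$ along $\lf C_Y\rf$ and agree with the strict transform of $B$ elsewhere. Then $\lf C_Y\rf\le\Delta\le C_Y$, and $p\Delta$ is integral. By Lemma \ref{lem:mmp} and Theorem \ref{thm:nef}, $(Y/Z\ni z,\Delta)$ has a complement of bounded index with the same lc places as $(Y,C_Y)$. Its pushforward to $X$ is crepant to it and is the required complement $B^+$.
\end{proof}

\section{Varieties of Calabi-Yau type}\label{sec6}

\subsection{Denominators on the base}

\begin{lem}\label{lem:coeff}
For all $d$ and $p$ there is a positive integer $q$ with the following property. Let $(X,B)$ be an lc pair of dimension $d$ with $B\in\Phi_p$, and let $f:X\to V$ be a contraction with $K_X+B\sim_{\Qq,V}0$. Then we can choose the moduli part $\bN$ so that $q\bN$ is b-Cartier and
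$$q(K_X+B)\sim qf^*(K_V+B_V+\bN_V).$$
Moreover $B_V\in\Phi_q$.
\end{lem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:index} and \eqref{eq:cbf}. Let $P$ be a prime divisor on $V$ with coefficient $1-t$ in $B_V$. Let $D$ be a prime divisor on $X$ over $P$, with coefficient $1-\frac rl$ in $B$. Over the generic point of $P$, the pair $(X,B+tf^*P)$ is lc, and
$$q(K_X+B+tf^*P)\sim qf^*(K_V+P+\bN_V)$$
is Cartier. So $\frac rl-tm_D=\frac kq$ for an integer $k\ge0$. Hence $t=\frac{r'}{lm_D}$, where $r'=r-\frac{kl}q\in\frac1q\Zz\cap[0,1]$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:cy} and \ref{thm:adj}}

\begin{proof}[Proof of Theorem \ref{thm:cy}]
We first show that $V$ is of Fano type over $Z$. Choose a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_{\Qq,Z}0$. It induces a klt g-pair on $V$ whose log canonical divisor is $\Qq$-linearly trivial over $Z$. The average of this g-pair and $(V,B_V+\bN)$ is klt, and its log canonical divisor is anti-ample over $Z$. So $V$ is of Fano type over $Z$.

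Choose $q$ and $\bN$ as in Lemma \ref{lem:coeff}. The g-pair $(V,B_V+\bN)$ has a gap depending only on $d$ and $p$. This is the hypothesis in case (2), and it is Theorem \ref{thm:base} in case (1). Only finitely many elements of $\Phi_q$ are compatible with a given gap, so the g-pair has bounded level. By Theorem \ref{thm:nef} it has an exact complement of bounded index over $z$. We pull this back by Lemma \ref{lem:pull}.

For the converse, let $(X,B+G)$ be an exact $p$-complement over $z$, and shrink $Z$. Since $G\ge0$ and $G\sim_{\Qq,V}0$, we have $G=f^*G_V$ for some $G_V\ge0$. Then $pq(K_V+B_V+G_V+\bN_V)\sim0$, so the log discrepancies of $(V,B_V+G_V+\bN)$ lie in $\frac1{pq}\Zz_{\ge0}$.

Suppose that $a(P,V,B_V+\bN)<\frac1{pq}$. Then $P$ is an lc place of $(V,B_V+G_V+\bN)$. By \eqref{eq:min}, some lc place of $(X,B+G)$ lies over $P$. By exactness it is an lc place of $(X,B)$. Hence $a(P,V,B_V+\bN)=0$.
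\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adj}]
Choose $p$ with $\Phi\subseteq\Phi_p$, and take $q$ and $\bN$ from Lemma \ref{lem:coeff}. Then $(V/Z,B_V+\bN)$ satisfies the hypotheses of Theorem \ref{thm:lc} with $q$ in place of $p$. Since $(\mathrm P)_d$ has been proved, Proposition \ref{prop:replace} gives the required divisor $H$.
\end{proof}

The hypothesis on the fibers in Theorem \ref{thm:cy}(1) cannot be omitted, even for smooth surfaces.

\begin{ex}\label{ex:halphen}
Let $f:X\to\mathbb P^1$ be a Halphen surface of index $m\ge2$ whose multiple fiber is $mF$, with $F$ a smooth curve of genus one. Then $-K_X\sim F$ is semi-ample, $X$ is of Calabi-Yau type, and $(X,0)$ has gap $1$. For $n<m$, the only member of $|-nK_X|$ is $nF$. So the only $n$-complement of $(X,0)$ is $(X,F)$, and it is not exact. This agrees with Theorem \ref{thm:cy}, since the log discrepancy of the point $f(F)$ on the base is $\frac1m$.
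\end{ex}

\end{document}
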